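# Yangian Invariants, Grassmannian Contours and Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The momentum twistor Grassmannian integral of Mason & Skinner assigns a Yangian invariant to each closed contour. We prove, for all $n$ and $k$, that this is an isomorphism from the homology group of contours onto the space of holomorphic invariants of the $\mathfrak{gl}(4|4)$ Yangian at generic kinematics. No integral representation is assumed. We deduce that the algebraic invariants are exactly the linear combinations of positroid residues, and that all linear identities among these follow from residue theorems on curves. For algebraic functions, the usual level-zero and level-one generators of $\mathfrak{psl}(4|4)$ suffice. The residues are a small part of the whole. At N$^2$MHV they span a space of dimension $O(n^8)$, while the number of independent invariants grows at least exponentially.

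## 1 Introduction

Tree amplitudes and box coefficients of planar $\mathcal N=4$ super Yang-Mills theory can be obtained from a single integral over a Grassmannian. Following the twistor formula of Arkani-Hamed *et al.* [2], Mason & Skinner [1] wrote such an integral in momentum twistor space, where dual superconformal symmetry is manifest, and identified its contours in a series of examples. The ordinary and dual symmetries generate a Yangian [3], and Drummond & Ferro [4] showed that every closed contour gives a Yangian invariant.

The converse has long been expected. The closest results are those of Drummond & Ferro [5] and Korchemsky & Sokatchev [6]. They write a superconformal invariant as a superposition of $\delta$-functions and show that invariance of the integrand fixes the measure. As [5] points out, its derivation of this ansatz assumes that a Fourier transform exists and covers only a restricted range of $k$. Neither work constructs a closed contour from a given holomorphic invariant, or decides when two contours give the same function.

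The residues of the integral were classified by positroid cells in [7], where it is asserted that all relations among them arise from boundaries of $(4k+1)$-dimensional cells. Dian [8] has recently checked the resulting count of rational invariants by computer in a range of cases. Not every invariant is a residue: an elliptic example occurs at N$^3$MHV [9]. In a separate development, Yangian invariance was formulated as an eigenvalue problem for a monodromy matrix [10, 11], and solutions labelled by permutations were constructed in [12].

In this paper we solve that eigenvalue problem for holomorphic functions of undeformed momentum supertwistors. We prove three statements.

**(A)** *At generic kinematics, every holomorphic eigenfunction of the monodromy matrix is the Grassmannian integral over a closed contour, and the homology class of this contour is unique.*

**(B)** *Every algebraic invariant of the $\mathfrak{psl}(4|4)$ Yangian is a linear combination of positroid residues. All linear relations among these residues follow from the residue theorem on the curves associated with $(4k+1)$-dimensional cells.*

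**(C)** *At N$^2$MHV the algebraic invariants span a space of dimension $O(n^8)$. The space of all invariants has dimension at least $(1+o(1))\,n^4\varphi^{n+4}/300$, where $\varphi$ is the golden ratio.*

The proof of (A) lets a Verma module of $\mathfrak{gl}(n)$ act on the particle labels of an invariant. Realising this module on the flag manifold then produces the $\delta$-functions, the measure and the contour. The link between Yangians and Verma modules of a dual $\mathfrak{gl}(n)$ is familiar from the work of Khoroshkin & Nazarov [13]. Converting Lie algebra homology into de Rham cohomology, in order to compare solutions with periods, is the strategy used for tautological systems in [14].

Section 2 derives two families of differential equations from Yangian invariance. In section 3 we use them to prove (A), with the help of a fact about $\mathcal D$-modules proved in the appendix. Section 4 examines particular contours and establishes (B) and (C). Section 5 describes what remains open.

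## 2 Momentum Twistors and Yangian Invariance

### 2.1 The monodromy matrix

Let $\mathcal W_i=(W_i,\chi_i)\in\mathbb C^{4|4}$, $i=1,\dots,n$, be momentum supertwistors, with $n\geq5$. A *superfunction* is a polynomial in the $\chi$s whose coefficients are holomorphic on an open set $\mathcal O\subset\mathbb C^{4n}$. With $\partial_{iA}=\partial/\partial\mathcal W_i^A$, the operators
$$E_{ij}=\mathcal W_i^A\partial_{jA}$$
generate $\mathfrak{gl}(n)$. We call $F$ *weightless* if $E_{ii}F=0$ for each $i$. All invariants are required to be weightless.

Define the matrices of operators
$$(J_i)^A{}_B=(-1)^{|B|}\,\mathcal W_i^A\partial_{iB},\qquad M(u)=(u+J_1)\cdots(u+J_n).$$
Following [10, 11], a *Yangian invariant* is a weightless superfunction obeying
$$M(u)^A{}_B\,F=f(u)\,\delta^A_B\,F \tag{1}$$
for some scalar polynomial $f$. This is invariance under the Yangian of $\mathfrak{gl}(4|4)$, which includes the bonus symmetry of [15]. The smaller Yangian of $\mathfrak{psl}(4|4)$ is treated in section 4.3.

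Since $\mathbb C^{4|4}$ has superdimension zero, $(-1)^{|A|}\partial_{iA}\mathcal W_j^A=E_{ji}$, even when $i=j$. On weightless functions it follows that
$$J_i^2=-J_i,\qquad \Big(1+\frac{J_i}{u}\Big)^{-1}=1-\frac{J_i}{u-1}. \tag{2}$$
Thus $M(u)$ is invertible for $u\neq0,1$, and a non-zero invariant must have
$$f(u)=u^{n-k}(u-1)^k$$
for some $k$. The coefficient of $u^{n-1}$ in (1) shows that $F$ has Grassmann degree $4k$. We write $\mathcal Y_{k,n}(\mathcal O)$ for the space of these N$^k$MHV invariants.

### 2.2 Two families of differential equations

We shall show that any $F\in\mathcal Y_{k,n}(\mathcal O)$ satisfies, for every $i$ and $A$,
$$\sum_{i<j_1<\dots<j_k}E_{j_1i}E_{j_2j_1}\cdots E_{j_kj_{k-1}}\,\partial_{j_kA}F=0, \tag{3}$$
$$\sum_{i>j_1>\dots>j_{n-k}}E_{ij_1}E_{j_1j_2}\cdots E_{j_{n-k-1}j_{n-k}}\,\mathcal W^A_{j_{n-k}}F=0. \tag{4}$$

Consider $G_i=(1+J_i/u)\cdots(1+J_n/u)F$, a matrix polynomial in $1/u$. By (1) and (2),
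$$G_i=\Big(1-\frac{J_{i-1}}{u-1}\Big)\cdots\Big(1-\frac{J_1}{u-1}\Big)\Big(1-\frac1u\Big)^kF .$$
The right side has a pole of order at most $k$ at $u=0$. Hence the coefficient of $u^{-k-1}$ in $G_i-G_{i+1}=u^{-1}J_iG_{i+1}$ vanishes. Up to sign, its entries are the components of $\mathcal W_i$ times the left side of (3). Choosing a bosonic component proves (3).

For (4) we transpose the monodromy. Let $\zeta$ and $\varepsilon$ be a constant supervector and covector, with anticommuting entries in the fermionic slots, and put
$$E_{i0}=\mathcal W_i^A\varepsilon_A,\qquad E_{n+1,i}=\zeta^A\partial_{iA},\qquad E_{n+1,0}=\zeta^A\varepsilon_A .$$
The $E_{ab}$ with $n+1\geq a>b\geq0$ have the commutators of elementary matrices. Contracting $M(u)$ with $\varepsilon$ and $\zeta$ gives the left side of the identity
$$\sum_{I}u^{n-|I|}E_{i_10}E_{i_2i_1}\cdots E_{n+1,i_r}=\sum_I(u-1)^{n-|I|}E_{n+1,i_r}\cdots E_{i_2i_1}E_{i_10}, \tag{5}$$
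where $I=\{i_1<\dots<i_r\}$ runs over all sets of particles. To verify (5), reverse a product on the right. Only neighbouring factors fail to commute, and their commutator deletes the shared index. The result is therefore the sum of the left-hand products over all $I'\subset I$. The identity follows from $\sum_{I\supset I'}(u-1)^{n-|I|}=u^{n-|I'|}$.

Define $(J_i'\alpha)_B=\partial_{iB}(\mathcal W_i^A\alpha_A)$ on covector-valued superfunctions. Equations (1) and (5) give
$$\Big(1+\frac{J'_n}{u-1}\Big)\cdots\Big(1+\frac{J'_1}{u-1}\Big)\varepsilon F=\Big(\frac u{u-1}\Big)^{n-k}\varepsilon F .$$
Here $J_i'^2=J_i'$, so the $i$th factor has inverse $1-J'_i/u$, which is regular at $u=1$. We may now repeat the previous argument, using the pole of order $n-k$ at $u=1$. It shows that every $\partial_{iB}$ annihilates the left side of (4). That expression has weight one in $\mathcal W_i$, so it vanishes.

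For $k=0$, equation (3) says that $F$ is constant. For $k=n$, equation (4) says that $F=0$. From now on $0<k<n$.

## 3 Grassmannians and Flag Manifolds

Let $T$ be a $k\times n$ matrix whose rows $T^r$ span a plane $S\in{\rm G}(k,n)$. Let $\Delta_i=(i\ i{+}1\cdots i{+}k{-}1)$ be its cyclic minors, and let $D$ be the divisor $\Delta_1\cdots\Delta_n=0$. The measure of [1] is $d\mu=D^{k(n-k)}T/\Delta_1\cdots\Delta_n$, where the numerator is the flat measure in any standard gauge. The bosonic $\delta$-functions restrict the integral to
$$X_W=\{T\cdot W=0\}\cong{\rm G}(k,n-4),\qquad U_W=X_W\setminus D,$$
of dimension $d=k(n-k-4)$. Omitting powers of $2\pi{\rm i}$, the integral is
$$R_{k,n}(\Gamma)=\oint_\Gamma\frac{d\mu}{d^{4k}(T\cdot W)}\ \prod_{r=1}^k\delta^{0|4}(T^r\cdot\chi), \tag{6}$$
where the $d$-cycle $\Gamma\subset U_W$ is transported continuously as $W$ varies.

The precise form of (A) is the following. *There is a dense Zariski-open set $\mathcal Z\subset\mathbb C^{4n}$ such that, for every simply connected domain $\mathcal O\subset\mathcal Z$ and every $W\in\mathcal O$, the integral (6) defines an isomorphism*
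$$R_{k,n}:\ H_d(U_W,\mathbb C)\ \xrightarrow{\ \sim\ }\ \mathcal Y_{k,n}(\mathcal O). \tag{7}$$
When $k>n-4$, both sides are zero. The proof occupies the rest of this section.

### 3.1 A Verma module

A matrix $g\in GL(n)$ with columns $g_a$ defines a flag $S_a={\rm span}(g_1,\dots,g_a)$. We take $S=S_k$, and write $g^a$ for the basis dual to the columns. Let $p_a$ and $q_a$ be the minors formed from the first $a$ columns and, respectively, the last and the first $a$ rows. The flag manifold contains the affine cells
$$C=\{p_1\cdots p_{n-1}\neq0\},\qquad C'=\{q_1\cdots q_{n-1}\neq0\}.$$

Let $\mathcal L$ be the line bundle whose sections obey $\psi(gb)=\psi(g)\prod_ab_{aa}^{\,a-n}$ for upper triangular $b$. Its square is the canonical bundle. The algebra $\mathfrak{gl}(n)$ acts on sections by $E_{ij}=-\sum_ag_{ja}\partial/\partial g_{ia}$. Put
$$v=\frac1{p_1\cdots p_{n-1}},\qquad v'=\frac1{q_1\cdots q_{n-1}},$$
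and let $\mathcal V$ be the space of regular sections of $\mathcal L$ over $C$.

The vector $v$ is killed by $E_{ij}$ for $i<j$ and has weight $\lambda(E_{ii})=i-1$. Since $\lambda+\rho$ is orthogonal to every root, the Verma module of highest weight $\lambda$ is irreducible. It therefore embeds in $\mathcal V$. The embedding is onto, because both have the weight multiplicities of the polynomials on the upper unipotent group. Hence $\mathcal V$ is freely generated by $v$ over $U(\mathfrak n)$, where $\mathfrak n$ is the algebra of strictly lower triangular matrices.

Given a weightless $F$, we may thus define a linear map from $\mathcal V$ to superfunctions by
$$\hat F(xv)=xF,\qquad x\in U(\mathfrak n).$$
Let $\mathfrak b$ denote the lower triangular matrices, and set $\lambda(\mathfrak n)=0$. Weightlessness gives
$$\hat F\big((x-\lambda(x))\psi\big)=x\hat F(\psi),\qquad x\in\mathfrak b,\ \psi\in\mathcal V. \tag{8}$$
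We will find that $\hat F(\psi)$ is a contour integral with $\psi$ inserted in the integrand.

### 3.2 Recovering the $\delta$-functions

Let $F\in\mathcal Y_{k,n}(\mathcal O)$. We claim that
$$\sum_i\mathcal W_i^A\,\hat F(\psi\,t^i)=0,\qquad\sum_i\partial_{iA}\hat F(\psi\,\xi_i)=0 \tag{9}$$
for all $\psi\in\mathcal V$ and all regular sections $t$ of $S$ and $\xi$ of $S^\perp$ over $C$.

Let $e_i$ and $e^i$ be the standard bases of $\mathbb C^n$ and $\mathbb C^{n*}$. The maps
$$\alpha^A(\psi\otimes e_i)=\mathcal W_i^A\hat F(\psi),\qquad\beta_A(\psi\otimes e^i)=\partial_{iA}\hat F(\psi)$$
commute with $\mathfrak n$. So do the Casimir operators
$$\Omega=\sum_{a,b}E_{ab}\otimes E_{ba}\ \text{ on }\mathcal V\otimes\mathbb C^n,\qquad\Omega'=1-n-\sum_{a,b}E_{ab}\otimes E_{ba}\ \text{ on }\mathcal V\otimes\mathbb C^{n*}.$$
For $j\neq i$ we have $E_{ij}v\otimes e_j=E_{ij}(v\otimes e_j)-v\otimes e_i$ and $E_{ji}v\otimes e^j=E_{ji}(v\otimes e^j)+v\otimes e^i$. The constant terms cancel against $\lambda$, leaving
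$$\Omega(v\otimes e_i)=\sum_{j<i}E_{ij}(v\otimes e_j),\qquad\Omega'(v\otimes e^i)=\sum_{j>i}E_{ji}(v\otimes e^j). \tag{10}$$
The vectors $v\otimes e_i$ and $v\otimes e^i$ generate the two tensor products over $U(\mathfrak n)$. Equations (4) and (3) therefore say exactly that
$$\alpha^A\,\Omega^{n-k}=0,\qquad\beta_A\,\Omega'^{\,k}=0 .$$
So (9) will follow once we show that
$${\rm im}\,\Omega^{n-k}=H^0(C,\mathcal L\otimes S),\qquad{\rm im}\,\Omega'^{\,k}=H^0(C,\mathcal L\otimes S^\perp). \tag{11}$$

Introduce the right derivatives $\nabla_{ba}=\sum_ig_{ib}\,\partial/\partial g_{ia}$. On sections of $\mathcal L$ we have $\nabla_{ba}=0$ for $b<a$, and $\nabla_{aa}=a-n$. Expand $s\in\mathcal V\otimes\mathbb C^n$ as $\sum\sigma_ag_a$, and $s'\in\mathcal V\otimes\mathbb C^{n*}$ as $\sum\tau_ag^a$. The definitions give
$$g^a(\Omega s)=-\sum_bg^b(\nabla_{ba}s),\qquad(\Omega's')(g_a)=(1-n)\tau_a-\sum_b(\nabla_{ab}s')(g_b).$$
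By the Leibniz rule, $g^b(\nabla_{ba}s)=\nabla_{ba}\sigma_b+\sigma_a$ and $(\nabla_{ab}s')(g_b)=\nabla_{ab}\tau_b-\tau_a$. Again the constants cancel, and
$$(\Omega\sigma)_a=-\sum_{b>a}\nabla_{ba}\sigma_b,\qquad(\Omega'\tau)_a=-\sum_{b<a}\nabla_{ab}\tau_b . \tag{12}$$

Parametrize $C$ by $g=w_0y$, where $w_0$ is the antidiagonal permutation matrix and $y$ is lower unipotent. The components $\sigma_a,\tau_a$ are then arbitrary polynomials in $y$, and the derivatives in (12) are tangent to this slice. Each $\nabla_{a+1,a}$ is a locally nilpotent derivation with $\nabla_{a+1,a}\,y_{a+1,a}=1$, so it is surjective on polynomials.

It follows that $\Omega$ maps sections of $\mathcal L\otimes S_{a+1}$ into sections of $\mathcal L\otimes S_a$, and is surjective modulo $S_{a-1}$. By induction on $a$ it is surjective. In the same way, $\Omega'$ maps sections of $\mathcal L\otimes S_{a-1}^\perp$ onto sections of $\mathcal L\otimes S_a^\perp$. This proves (11), and hence (9).

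### 3.3 Recovering the contour

Let $\mathcal B_0$ be the algebraic $\mathcal D$-module of $\delta$-functions supported on $\{T\cdot W=0\}\subset C\times\mathbb C^{4n}$, and put $\mathcal B=\mathcal B_0\otimes\Lambda[\chi]$. Let $\mathcal D_{\mathcal W}$ be the algebra of polynomial differential operators in the supertwistors. Over $\mathbb C[C]\otimes\mathcal D_{\mathcal W}$, the module $\mathcal B$ is generated by
$$\delta=\prod_r\delta^{4|4}(T^r\cdot\mathcal W),$$
with defining relations $(t\cdot\mathcal W)\delta=0$ and $(\xi\cdot\partial)\delta=0$ for $t\in S$, $\xi\in S^\perp$. This is immediate in the coordinates $g_a\cdot\mathcal W$, with $g=w_0y$.

These are the relations (9). Hence $\hat F$ extends uniquely to a $\mathcal D_{\mathcal W}$-linear map $\Phi$ on $\mathcal V\otimes_{\mathbb C[C]}\mathcal B$ with $\Phi(\psi\delta)=\hat F(\psi)$. Now $\delta$ is invariant when $\mathfrak{gl}(n)$ acts on the flag and the supertwistors together. So (8) is equivalent to
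$$\Phi\circ(x-\lambda(x))=0,\qquad x\in\mathfrak b, \tag{13}$$
where $x$ now differentiates the flag alone.

Conversely, let $\Phi$ be any $\mathcal D_{\mathcal W}$-linear map to superfunctions obeying (13), and put $F=\Phi(v\delta)$. Then $F$ is weightless and $\Phi(\psi\delta)=\hat F(\psi)$, so $F$ determines $\Phi$. We check that $F$ satisfies (1). By (10), the coefficient of $u^{n-r-1}$ in $M(u)^A{}_BF$ is
$$(-1)^{|B|}\sum_i\mathcal W_i^A\,\beta_B\,\Omega'^{\,r}(v\otimes e^i). \tag{14}$$
On the slice $g=w_0y$, the function $v$ is constant and $\nabla_{ab}g_b=g_a$. Iterating (12) gives
$$\sum_i\Omega'^{\,r}(v\otimes e^i)\otimes e_i=(-1)^r\,v\sum_a\binom{a-1}{r}\,g^a\otimes g_a .$$
The expression $(-1)^{|B|}(g_a\cdot\mathcal W)^A(g^a\cdot\partial)_B\,\delta$ equals $-\delta^A_B\,\delta$ for $a\leq k$, and vanishes for $a>k$. Hence (14) equals $(-1)^{r+1}\binom k{r+1}\delta^A_BF$, which is (1). Thus $\mathcal Y_{k,n}(\mathcal O)$ is isomorphic to the space of maps $\Phi$ obeying (13).

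The fermionic operators generate all endomorphisms of $\Lambda[\chi]$. Therefore $\Phi=\Phi_0\otimes1$, where $\Phi_0$ takes values in ordinary holomorphic functions. Let $Q=C\cap C'$. The appendix shows that multiplication by $v'$ gives an isomorphism
$$\frac{\mathcal V\otimes_{\mathbb C[C]}\mathcal B_0}{\sum_{x\in\mathfrak b}(x-\lambda(x))(\mathcal V\otimes_{\mathbb C[C]}\mathcal B_0)}\ \cong\ H^{\rm top}_{\rm dR}(Q,\mathcal B_0). \tag{15}$$
The right side is the top Gauss–Manin module of the family
$$Q_W=\{\text{flags in }Q\text{ with }S\in X_W\}.$$

Choose $\mathcal Z$ affine and small enough that, over it, the families $Q_W$ and $U_W$ are smooth and topologically locally trivial, and this module is a flat vector bundle. By the algebraic de Rham theorem its fibre is $H^{d+\ell}(Q_W,\mathbb C)$, where $\ell=\binom k2+\binom{n-k}2$. A map from this bundle to holomorphic functions that commutes with differential operators is a flat section of the dual bundle. It is therefore integration over a homology class. We have proved that
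$$\widetilde\Gamma\ \longmapsto\ \oint_{\widetilde\Gamma}v\,v'\,\delta \tag{16}$$
is an isomorphism from $H_{d+\ell}(Q_W,\mathbb C)$ onto $\mathcal Y_{k,n}(\mathcal O)$.

### 3.4 Integrating out the flag

On the chart $\Delta_1\neq0$, write $T=(1\,|\,c^t)$ and represent the flags through $S$ by
$$g=\begin{pmatrix}1&0\\c&1\end{pmatrix}h,\qquad h\in GL(k)\times GL(n-k).$$
Let $N$ be the lower unipotent subgroup of $GL(k)\times GL(n-k)$. Its orbits on the fibre over $S$ are Schubert cells. The open orbit is the locus where all $q_a\neq0$. The point orbit is represented by the $h$ that is antidiagonal in each block. There, expanding the determinant gives
$$p_a=\pm\Delta_{n-a+1},\qquad a=1,\dots,n-1. \tag{17}$$
This is where the cyclic minors come from.

A reduced word gives a chain of orbits $O_0,\dots,O_\ell$ with $\dim O_j=j$. Forgetting one subspace $S_a$, with $a\neq k$, makes $O_j\cup O_{j-1}$ a $\mathbb{CP}^1$-bundle over an affine cell, and $O_{j-1}$ is a section. Let $Q_j$ be the set of flags with $S\in X_W$, $\Delta_1\neq0$, $h\in O_j$ and all $p_a\neq0$. Then $Q_\ell=Q_W$, and $Q_0=U_W$ by (17).

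Given $p_{a-1}p_{a+1}\neq0$, the equation $p_a=0$ removes exactly one point from the $\mathbb{CP}^1$ of choices for $S_a$. So $Q_j\cup Q_{j-1}$ is a $\mathbb C$-bundle over a smooth affine variety of dimension $d+j-1$. It has no homology in degree $d+j$ or above. Leray's exact sequence then shows that the tube map
$$H_{d+j-1}(Q_{j-1})\longrightarrow H_{d+j}(Q_j)$$
is an isomorphism. Composing these maps gives $H_d(U_W)\cong H_{d+\ell}(Q_W)$.

It remains to compare the integrands. Over $S\in U_W$, the divisors $p_a=0$ in the fibre are the Schubert divisors of the flag through $S$ induced by $e_1,\dots,e_n$. By (17) the point orbit lies on none of them, so this flag lies in the open $N$-orbit. A translation by an element of $N$, depending regularly on $S$, therefore makes the divisors independent of $S$. The translation preserves the orbits and the Haar measure $dh$.

After it, $p_a$ is a function of $S$ times a fixed function $m_a(h)$, and (17) identifies the first factor. Since $v'^2$ is the Haar measure $dc\wedge dh$, we obtain
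$$v\,v'=\pm\,d\mu\wedge\frac{dh}{m_1(h)\cdots m_{n-1}(h)} .$$
In these coordinates, the iterated tube over $\Gamma$ is the product of $\Gamma$ with a fixed $\ell$-cycle. So (16) is a constant multiple of $R_{k,n}(\Gamma)$. Because (16) is injective, the constant is non-zero unless $H_d(U_W)=0$, and in that case both sides of (7) vanish. This completes the proof of (A).

## 4 Examples of Contours

### 4.1 NMHV and $\overline{\rm MHV}$ invariants

For $k=1$, $U_W$ is the complement of $n$ generic hyperplanes in $\mathbb{CP}^{n-5}$. Its top homology has dimension $\binom{n-1}4$ and is spanned by tori around the vertices of the arrangement. So the five-twistor $R$-invariants span all holomorphic solutions of (1) at NMHV.

For $k=n-4$, $U_W$ is a point, and the $\overline{\rm MHV}$ invariant is unique up to scale.

### 4.2 Residues and their identities

Each positroid variety $\Pi\subset{\rm G}(k,n)$ is normal and carries a canonical form $\omega_\Pi$. Up to scale, this is the only top form whose poles are simple and lie along the facets of $\Pi$. Its residue on a facet is, up to sign, the canonical form of that facet [16, 17].

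If $\dim\Pi=4k$, a generic $X_W$ meets $\Pi$ in finitely many points $x$. Each gives a non-zero algebraic function, the *positroid residue*
$$F_{\Pi,x}=\frac{\omega_\Pi}{d^{4k}(T\cdot W)}\ \prod_r\delta^{0|4}(T^r\cdot\chi)\,\bigg|_x .$$
If $\dim\Pi'=4k+1$, the residue theorem on a component $Y$ of the curve $\Pi'\cap X_W$ reads
$$\sum_{\Pi\text{ facet of }\Pi'}\ \sum_{x\in\Pi\cap Y}\pm F_{\Pi,x}=0 . \tag{18}$$
We shall show that the $F_{\Pi,x}$ span the algebraic solutions of (1), and that the equations (18) span all relations among them.

We use the Bott–Samelson resolution of a Richardson model of ${\rm G}(k,n)$ (see [18, §4.2] and [16, §3 and appendix A]). It is an isomorphism away from $D$. The preimage of $D$ has simple normal crossings, and $d\mu$ has a simple pole along each component. Each closed stratum maps onto a positroid variety, birationally if the dimension is preserved, and every positroid variety is the birational image of a stratum. By uniqueness, the residue of $d\mu$ on such a stratum is a non-zero multiple of $\omega_\Pi$.

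By Kleiman's transversality theorem, the preimage of a generic $X_W$ is a normal crossing compactification of $U_W$. The integrand of (6) is logarithmic on it. Its Grassmann components are products of four Plücker coordinates, and these span $H^0(X_W,\mathcal O(4))=H^0(X_W,K(D))$. They therefore span all logarithmic $d$-forms on $U_W$.

We recall three facts about the Hodge and weight filtrations $\mathsf F$, $\mathsf W$ [19] (see [20] for their use with canonical forms).

- $H^d(U_W)$ has Hodge types $(p,q)$ with $p,q\leq d$.
- Logarithmic $d$-forms inject into $H^d(U_W)$, with image $\mathsf F^d$.
- $\mathsf W_{-2d}H_d(U_W)$ is generated by tori around the point strata of the compactification. The relations are generated by one for each connected curve stratum, expressing the residue theorem on that curve.

Let $H\subset H_d(U_W,\mathbb Q)$ consist of the classes with finite monodromy orbit. By (7), the contour of an algebraic invariant lies in $H\otimes\mathbb C$. On a finite cover of a Zariski-open set, $H$ is the subspace of invariant classes. By the theorem of the fixed part [21], it is then a mixed Hodge substructure whose Hodge filtration is independent of $W$.

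The classes in $\mathsf F^{1-d}H$ annihilate $\mathsf F^dH^d$ at every $W$. Their integrals (6) thus vanish identically, and (7) gives $\mathsf F^{1-d}H=0$. Only the types $(-d,-q)$ can occur in $H$, and complex conjugation forces $q=d$. Hence $H\subset\mathsf W_{-2d}$.

A stratum meets the preimage of a generic $X_W$ only if its image has dimension at least $4k$. The tori at point strata therefore give precisely the $F_{\Pi,x}$, up to non-zero constants and repetition. This proves that the residues span.

By (7), all relations among the residues come from curve strata. If the ambient stratum maps birationally to some $\Pi'$, the relation is (18). Otherwise the curve is contracted to a single point $x\in\Pi$. Its relation then involves only $F_{\Pi,x}\neq0$, so it is trivial. This proves that (18) is complete.

For fixed $\Pi$, monodromy permutes the points $x$ transitively, because the incidence variety $\{T\in\Pi,\ T\cdot W=0\}$ is irreducible. The same holds for the components $Y$ at fixed $\Pi'$. Averaging over monodromy shows that the *rational* invariants are spanned by the sums $F_\Pi=\sum_xF_{\Pi,x}$. It also shows that their relations are generated by the boundaries $\sum_{\Pi\subset\Pi'}\pm F_\Pi=0$. This is the assertion of [7], for every $n$ and $k$.

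Finally, $\mathsf W_{-2d}H_d$ is dual to a quotient of $\mathsf F^dH^d$. The number of independent algebraic invariants is therefore at most
$$\dim H^0(X_W,\mathcal O(4))=\prod_{i=1}^{k}\ \prod_{j=1}^{n-k-4}\frac{i+j+3}{i+j-1}. \tag{19}$$

### 4.3 Algebraic invariants of the $\mathfrak{psl}(4|4)$ Yangian

To finish the proof of (B), we show that an algebraic function invariant under the usual generators satisfies (1).

Write $M(u)=u^n(1+\sum_r M_ru^{-r})$. The level-zero and level-one generators of [4] are, with the supertrace term removed, the entries of
$$M_1\qquad\text{and}\qquad\sum_{i<j}(J_iJ_j-J_jJ_i)=2M_2-M_1^2-M_1 .$$
An invariant of these generators splits into invariants of Grassmann degree $4k$, on which $M_1=-k$. Each piece lies in the space $\mathcal I$ of weightless superfunctions of degree $4k$ that are killed by the off-diagonal entries of $M_1$ and $M_2$.

The monodromy obeys the RTT relations [22]
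$$(u-u')\,[M(u)^A{}_B,M(u')^C{}_D\}=\pm\big(M(u)^C{}_BM(u')^A{}_D-M(u')^C{}_BM(u)^A{}_D\big), \tag{20}$$
where the sign depends only on the parities. For distinct $A,B,C$, and without summation, these give
$$(M_{s+1})^A{}_C=\pm[(M_2)^A{}_B,(M_s)^B{}_C\}\pm\big((M_1)^B{}_B(M_s)^A{}_C-(M_s)^B{}_B(M_1)^A{}_C\big).$$
By induction, every off-diagonal entry of $M(u)$ kills $\mathcal I$. So does $(M_s)^A{}_A-(M_s)^B{}_B=\pm[(M_1)^A{}_B,(M_s)^B{}_A\}$.

Thus $M(u)$ acts on $\mathcal I$ as $\hat f(u)$ times the unit matrix, where $\hat f(u)$ is any diagonal entry. Taking $C=D$ distinct from $A\neq B$ in (20) shows that $\hat f(u)$ preserves $\mathcal I$. Taking all indices equal shows that its coefficients commute. Let $\mathcal A$ be the algebra of operators on $\mathcal I$ that they generate.

By (2), $\hat f(u)$ divides $u^n(u-1)^n$ in $\mathcal A[u]$, and its subleading coefficient is $-k$. The only possible character of $\mathcal A$ is therefore $\hat f\mapsto u^{n-k}(u-1)^k$. By the Nullstellensatz its kernel $\mathfrak m$ is nilpotent. We must show that $\mathfrak mF=0$ when $F\in\mathcal I$ is algebraic.

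Suppose not. Then there is an $a\in\mathfrak m$ for which $G=aF$ is non-zero and $\mathfrak mG=0$. By section 4.2, $G$ is a combination of positroid residues. Pass to a finite cover of a Zariski-open set on which $F$ and all these residues are regular. For a set $I$ of particles, let $G_I$ be the coefficient of $\prod_{i\in I}\chi_i^4$, regarded as a polynomial in the other $\chi$s.

We first show that $G_I\,d^{4|I|}W_I$ is logarithmic when the other twistors are fixed and generic. A residue $F_{\Pi,x}$ contributes only if the columns $I$ are generically independent on $\Pi$. Let $T'$ span the subspace of $S$ on which these coordinates vanish. Up to sign, the contribution is the pullback of
$$\frac{\omega_\Pi}{d^{4(k-|I|)}(T'\cdot W)}\ \prod_r\delta^{0|4}(T'^r\cdot\chi)$$
from the locus $\{T'\cdot W=0\}\subset\Pi$. Choose a normal crossing model of $\Pi$ on which $S\mapsto T'$ is a morphism. The form $\omega_\Pi$ is logarithmic there, and by Kleiman's theorem the locus is transverse to the boundary. So this form is logarithmic, and so is its pullback.

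Now take $I$ maximal with $G_I\neq0$. A non-zero logarithmic form is not exact, so there is a cycle $\gamma$ with
$$G'=\oint_\gamma G_I\,d^{4|I|}W_I\neq0 .$$
This function of the remaining supertwistors is weightless. By Stokes' theorem it is killed by the supersymmetries $\sum_{i\notin I}\chi_i\,\partial/\partial W_i$.

Let $j$ be the degree of $G'$ in some $\chi_i$. Maximality of $I$ gives $j<4$. The terms of degree $j+1$ in the supersymmetry equations then show that the degree-$j$ part of $G'$ is independent of $W_i$. Weightlessness forces $j=0$. Hence $G'$ is a non-zero constant, and $|I|=k$.

Finally, regard any $F'\in\mathcal AF$ as a functional on polynomials $P(\mathcal W_I)$ by
$$P\longmapsto\oint_\gamma d^{4k}W_I\int d^{4k}\chi_I\ P\,F' .$$
By Stokes' theorem, this assignment commutes with polynomial differential operators. Since $F'$ is weightless, the functional kills homogeneous polynomials of positive degree. It therefore equals $c(F')\prod_{i\in I}\delta^{4|4}(\mathcal W_i)$. The coefficient $c(F')$ has Grassmann degree zero, so supersymmetry makes it constant. On this product of $\delta$-functions, $M(u)$ acts as $u^{n-k}(u-1)^k$. Hence $G'=c(aF)=0$, a contradiction. This proves (B).

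### 4.4 Transcendental N$^2$MHV invariants

Take $k=2$, so that the bound (19) is $O(n^8)$. We prove (C) by showing that
$$\dim\mathcal Y_{2,n}\ \geq\ {\rm e}_n\ \sim\ \frac{n^4\varphi^{n+4}}{300}, \tag{21}$$
where ${\rm e}_n$ is the Euler characteristic of a generic $U_W$.

Consider the local system defined by $\prod\Delta_i^{s_i}$, with generic exponents summing to zero. Its local cohomology vanishes at every point of $D$. Indeed, if column $i$ of $T$ is zero, rotating its phase fixes the point, and nearby orbits have monodromy $e^{2\pi{\rm i}(s_{i-1}+s_i)}\neq1$. If no column is zero, $D$ has normal crossings, with non-trivial monodromy about each branch.

By transversality the same vanishing holds on a generic $X_W$. The twisted cohomology of $U_W$ thus agrees with its compactly supported version. Since $U_W$ is affine, both are concentrated in the even degree $d$, and have dimension ${\rm e}_n$. Semicontinuity as $s\to0$, together with (7), gives the inequality in (21).

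We compute ${\rm e}_n$ using equivariant Chern–Schwartz–MacPherson classes [23]. These are additive and multiplicative, and after division by the Chern class of the ambient space they commute with transverse pullback. The classes of all open positroid varieties are described in [24], but the one we need is quickly found.

Let $x_1,x_2$ be the Chern roots of $S^*$, and put $y=x_1+x_2$, $z=x_1x_2$. The set of $l$ non-zero parallel columns is a torus bundle over $\mathbb{CP}^1$. Localization gives its class as
$$c_l=\frac{x_1^l-x_2^l}{x_1-x_2}+x_1^l+x_2^l,\qquad\text{so that}\qquad1-\sum_{l\geq1}(-1)^{l-1}c_l\,\theta^l=\frac{1-\theta-z\theta^2}{(1+x_1\theta)(1+x_2\theta)} .$$
Apply inclusion–exclusion to the conditions that adjacent columns be parallel. Imposing all $n$ conditions contributes $(-1)^nc_n$. The other subsets divide the cycle into arcs, and together contribute $-n$ times the coefficient of $\theta^n$ in the logarithm of the series above. The total is
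$$L_n(z)+(-1)^n\frac{x_1^n-x_2^n}{x_1-x_2},\qquad L_n(z)=(1+t)^n+(-t)^n,\quad z=t(1+t).$$
The second term vanishes on ${\rm G}(2,n)$. Divide by $(1+y+z)^n$ and multiply by $c(TX_W)=(1+y+z)^{n-4}/(1+4z-y^2)$. This gives
$${\rm e}_n=\int_{{\rm G}(2,n-4)}\frac{L_n(z)}{(1+4z-y^2)(1+y+z)^4}. \tag{22}$$
For example, ${\rm e}_6=1$ and ${\rm e}_7=10$. These are the Euler characteristics of a point and of $\mathbb{CP}^2$ with seven generic lines removed.

The integral of $y^{2j}z^{n-6-j}$ is the Catalan number ${\rm Cat}_j$. So we may drop odd powers of $y$ in (22), replace $y^{2j}$ by ${\rm Cat}_j\,z^j$, and extract the coefficient of $z^{n-6}$. This replacement sends $1/(w\pm y)$ to $\kappa(w)=(w-\sqrt{w^2-4z})/2z$. Taking partial fractions and changing variable from $z$ to $t$, we find
$$\sum_n{\rm e}_n\,t^n=-\frac{(1+2t)\,z^6}{6(1+t)}\ \frac{\partial^3}{\partial w^3}\left[\frac{\kappa(w)-\dfrac{w}{(1+t)(1+2t)}}{1+4z-w^2}\right]_{w=1+z}.$$

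At $w=1+z$ the square root equals $1-z$ and the denominator equals $z(2-z)$. The series is therefore a rational function of $t$. The apparent pole at $t=-\tfrac12$ cancels against the prefactor, so the only pole in $|t|<1$ is at $z=1$, that is, $t=1/\varphi$. Using $\kappa'''=-6w(w^2-4z)^{-5/2}$, the leading term there is
$$\frac{2\varphi^4}{25}\,(1-\varphi t)^{-5}.$$
This gives the asymptotics in (21), and proves (C).

## 5 Discussion

We have shown that the Grassmannian integral identifies the holomorphic Yangian invariants with the homology group $H_d(U_W)$. Questions about invariants thereby become questions of topology. The algebraic invariants form the lowest weight part of this group, and their identities are exactly the residue theorems. Already at N$^2$MHV, this part makes up a vanishing fraction of the dimension as $n$ grows.

Two limitations should be noted. First, (A) assumes the full eigenvalue equation (1). We derived this equation from $\mathfrak{psl}(4|4)$ Yangian invariance only for algebraic functions. There may be transcendental functions on which the nilpotent ideal $\mathfrak m$ of section 4.3 acts non-trivially. By (A), these could not be integrals over closed contours.

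Second, our results concern generic kinematics and do not determine which contours occur in loop amplitudes. They do show that any algebraic, Yangian-invariant leading singularity is a combination of positroid residues, at every loop order. It would be interesting to know whether the transcendental N$^2$MHV invariants of section 4.4 also appear in the amplitudes, perhaps as iterated discontinuities.

## A Lie algebra homology and de Rham cohomology

Here we prove (15). The argument is a standard application of Beilinson–Bernstein localization [25], included because the weight involved is singular.

Let $\mathcal D$ be the sheaf of differential operators on $\mathcal L$, and let $j$ be the inclusion of $C'$ in the flag manifold. Scalar matrices contribute nothing to (15), so we take $\mathfrak b$ to be traceless. Then $(x+\lambda(x))v'=0$ for $x\in\mathfrak b$. We claim that
$$\mathcal P:=\mathcal D\Big/\sum_{x\in\mathfrak b}\mathcal D\,(x+\lambda(x))\ \longrightarrow\ j_*\mathcal L,\qquad P\mapsto Pv' \tag{23}$$
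is an isomorphism.

For $\mathcal L=K^{1/2}$, the global sections of $\mathcal D$ form a central quotient of $U(\mathfrak{sl}(n))$, and taking global sections of $\mathcal D$-modules is exact [25; 26, §11.2]. Hence $H^0(\mathcal P)$ is the Verma module generated by $v'$. As in section 3.1, this is all of $H^0(C',\mathcal L)$. So the kernel and cokernel of (23) have no global sections.

Both sides of (23) are coherent and equivariant under the lower unipotent group. They therefore have finite length, and their simple factors are $\mathcal L\otimes{\rm IC}_w$, indexed by Schubert cells [26, §11.6]. The factor supported at the point has global sections, so it occurs in neither the kernel nor the cokernel.

Every other ${\rm IC}_w$ is a pullback $\pi^*{\rm IC}'$ along a $\mathbb{CP}^1$-fibration $\pi$ that forgets one subspace of the flag. This has two consequences. First, $\mathcal L$ has degree $-1$ on the fibres, so $\mathcal L\otimes{\rm IC}_w$ has no global sections. Second, $C'\cong\pi(C')\times\mathbb C$, so the direct image of $j_*\mathcal O$ under $\pi$ is $j'_*\mathcal O[1]$, where $j'$ is the inclusion of $\pi(C')$. Adjunction then gives
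$$R{\rm Hom}(j_*\mathcal O,\pi^*{\rm IC}')=R{\rm Hom}(j'_*\mathcal O,{\rm IC}')[-2].$$
In particular, ${\rm Hom}$ and ${\rm Ext}^1$ from $j_*\mathcal L$ to $\mathcal L\otimes{\rm IC}_w$ both vanish.

The vanishing of ${\rm Hom}$ shows that the cokernel of (23) has no simple quotient, so it is zero. Suppose the kernel had a simple quotient $\mathcal L\otimes{\rm IC}_w$. The vanishing of ${\rm Ext}^1$ would extend the quotient map to $\mathcal P$. This is impossible, since $\mathcal P$ is generated by a global section and $\mathcal L\otimes{\rm IC}_w$ has none. This proves the claim.

Now take sections of (23) over the affine cell $C$. Since $\mathcal L^2=K$, transposition is an anti-automorphism of $\mathcal D$ sending $x$ to $-x$. It turns (23) into an isomorphism of right modules
$$\mathcal D(C)\Big/\sum_{x\in\mathfrak b}(x-\lambda(x))\,\mathcal D(C)\ \cong\ H^0(Q,\mathcal L),\qquad1\mapsto v' .$$
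Tensor this over $\mathcal D(C)$ with $\mathcal V\otimes_{\mathbb C[C]}\mathcal B_0$. The left side becomes the quotient in (15). The right side becomes the space of $\mathcal B_0$-valued top forms on the affine variety $Q$ modulo exact forms, which is $H^{\rm top}_{\rm dR}(Q,\mathcal B_0)$. All these maps commute with differential operators in $W$, as required.
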